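\documentclass[reprint,amsmath,amssymb,aps,pra,twocolumn]{revtex4-1}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Singlon and doublon resonances set the limit of two-tone cancelling in Floquet-Hubbard lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A weak third harmonic can cancel three-photon excitation of the $p$ band in a shaken optical lattice. A recent experiment in the Hubbard regime found that the optimal amplitude moves with the interaction $U$ and that the residual heating grows with $|U|$. The accompanying theory was a four-site simulation. Here we calculate the excitation rate of the infinite two-band chain at second order in the interband coupling, with error bounds. The small parameter is the $s$ band tunnelling $t$, while the driving strength and the ratio $U/t$ are unrestricted. Singly and doubly occupied sites have separate resonances. The optimal amplitude is a weighted mean of the two amplitudes that cancel them, and the residual rate is proportional to the corresponding variance. Strong interactions therefore need not spoil the method. For doublon-free and for fully paired states, we prove that two tones reduce the rate to order $t^2$, however large $U/t$ is.
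\end{abstract}

\maketitle

\section{Introduction}

Periodic driving gives control over tunnelling, gauge fields and exchange couplings in optical lattices~\cite{eckardt}. It also lifts atoms to higher bands through multi-photon resonances~\cite{weinberg,strater}, which limits the duration of many-body experiments. A weak phase-locked harmonic can remove such a resonance by destructive interference. This `two-tone cancelling' was demonstrated for weak amplitude modulation of an interacting gas~\cite{viebahn} and for strong shaking of non-interacting atoms, where it is understood analytically~\cite{sandholzer}. Related multi-tone schemes address doublon creation within one band~\cite{murakami} and parametric instabilities of condensates~\cite{cruickshank}.

Chen, Zhu and Viebahn~\cite{chen} combined strong shaking with Hubbard interactions of up to $|U|\simeq7t$. They observed that the optimal cancelling amplitude depends on $U$ and that cancelling deteriorates with $|U|$ for both signs. Four-site simulations reproduced these trends, and the authors called for an analytical treatment. Two questions are left open: what determines the optimal amplitude, and must the method fail as $U/t$ grows?

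In this work, we answer both questions for the two-band model of ref.~\cite{chen} on the infinite chain, at leading order in the interband coupling and for a narrow $s$ band. We obtain the excitation rate in terms of equal-time correlators, with an error bound that is uniform from $U=0$ to $|U|\gg t$ (Theorem~\ref{th:rate}). For spatially uncorrelated states it depends only on the filling and the double occupancy (Corollary~\ref{co:lever}). We then prove that the deterioration is absent, at leading order in $t$, in doublon-free and in fully paired states (Theorem~\ref{th:pure}).

The mechanism is simple. An atom on a doubly occupied site (a doublon) has an energy $U$ higher than an atom on a singly occupied site (a singlon). The two therefore reach the dispersive $p$ band at different quasimomenta, and they need different cancelling amplitudes. One harmonic can serve either kind of site, but in general not both.

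Several ingredients are known. The splitting of the fermion operator into two Hubbard bands goes back to refs.~\cite{hubbard,harris}. Transfer into an empty band is known to probe the hole spectrum~\cite{freericks,bohrdt}, and sum rules relate spectroscopic shifts to static correlations~\cite{punk,baym}. Floquet golden rules are developed in refs.~\cite{bilitewski,ikeda}, and the transformation that defines our dressed states in refs.~\cite{macdonald,bukov,abanin}. Our contribution is the resulting law for two-tone cancelling, together with control of its error at long times.

\section{Model and measure of cancelling}

With $\hbar$ and the lattice constant set to one, the Hamiltonian of ref.~\cite{chen} is
\begin{align}
H(\tau)={}&\sum_{q,\sigma}\big[\varepsilon_s(q+\theta)s^\dagger_{q\sigma}s_{q\sigma}+\varepsilon_p(q+\theta)p^\dagger_{q\sigma}p_{q\sigma}\big]\nonumber\\
&+U\sum_j\big(n^s_{j\uparrow}n^s_{j\downarrow}+n^p_{j\uparrow}n^p_{j\downarrow}\big)\nonumber\\
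&+\dot\theta\sum_{q,\sigma}\eta(q+\theta)\big(p^\dagger_{q\sigma}s_{q\sigma}+\text{H.c.}\big),
\label{eq:H}
\end{align}
with the waveform $\theta(\tau)=K_1\sin\omega\tau+K_3\sin(3\omega\tau+\varphi)$. The functions $\varepsilon_s$, $\varepsilon_p$ and $\eta$ are real, even trigonometric polynomials. We take $\varepsilon_s$ to be $t$ times a fixed function with zero mean.

The $p$ band is initially empty, and the $s$ band is in a translation-invariant state of filling $n$. We measure heating by $P(\tau)$, the number of $p$ band atoms per site at second order in $\eta$. All results refer to this quantity, which describes the regime of weak depletion.

Let $\Delta=\varepsilon_p-\varepsilon_s$, and let a bar denote the average over one period. The three-photon detuning and coupling are
\begin{align}
\delta(q)&=\overline{\Delta(q+\theta)}-3\omega,\qquad g(q)=\overline{f(q,\tau)},\nonumber\\
f(q,\tau)&=\dot\theta\,\eta(q+\theta)\,e^{i\chi(q,\tau)+3i\omega\tau},
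\label{eq:f}
\end{align}
where $\chi$ is the zero-mean time integral of $\Delta(q+\theta)-\overline{\Delta(q+\theta)}$. Because $\theta(\tau+\pi/\omega)=-\theta(\tau)$, both $\delta$ and $g$ are even in $q$. For $\varphi=0$, the substitution $\tau\to\pi/\omega-\tau$ sends $f$ to $f^*$, so $g$ is real.

We fix an integer $N\ge1$ and make two assumptions.

(A1) The derivative of $\delta$ with respect to $\cos q$ is bounded away from zero. The range $[\delta_-,\delta_+]$ of $\delta$ contains $0$ and is narrower than $\omega$.

(A2) The energies $kU+l\omega$, with integers $l$ and $|k|\le6N$, stay at least a fixed distance $\kappa>0$ from the band edges $\delta_\pm$.

By (A1), $g(q)=G(\delta(q))$ for a smooth function $G(E)$. This is the coupling for an atom whose energy is raised by $E$. For $\varphi=0$, let $K^*(E)$ be the value of $K_3$ at which $G(E)$ has a simple zero. It is a single-particle quantity, and $K^*(0)$ is the cancelling amplitude at $U=0$.

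For the parameters of ref.~\cite{chen} ($K_1=1.4$, $\omega/2\pi=5300$~Hz, $t/2\pi=224$~Hz) and $K_3=0$,
\begin{equation}
\delta(q)/2\pi\simeq(310+2175\cos q-100\cos2q)\ \text{Hz}.
\end{equation}
Thus (A1) holds, and $[\delta_-,\delta_+]\simeq[-8.8t,10.6t]$ contains all measured values of $U$. The ratio of $t$ to the velocity $|\delta'|$ near mid-band is about $0.1$.

In estimates we set $\omega=1$, take $t$ small and consider times $1\le\tau\le t^{-N}$. Constants $C$ may depend on $N$, $\kappa$, the band functions and bounds on the waveform, but not on $t$ or $\tau$. We write $\ell=\ln(1/t)$.

\section{Analytical calculation}

Let $H_s(\tau)$ be the $s$ band part of Eq.~\ref{eq:H}. For a local operator $O_j$ we define $O_q=\sum_je^{-iqj}O_j$ and use the per-site conventions
\begin{align}
\langle O_q^\dagger O'_q\rangle&=\sum_je^{iqj}\langle O_j^\dagger O'_0\rangle,\nonumber\\
\|O\|^2&=\int\frac{dq}{2\pi}\langle O_q^\dagger O_q\rangle .
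\end{align}
The operator norm is written $\|\cdot\|_\infty$. We denote by $\tilde O_q(\tau)$ the Heisenberg operator under $H_s$, multiplied by the free phase $\exp[i\int_0^\tau\varepsilon_s(q+\theta)\,d\tau']$. Spin indices are omitted where possible.

At first order in $\eta$ the state contains one $p$ band atom, which does not interact. Hence $P=\sum_\sigma\|\mathcal A_\sigma\|^2$ with
\begin{equation}
\mathcal A_q=\int_0^\tau d\tau'\,f(q,\tau')\,e^{i\delta(q)\tau'}\,\tilde s_q(\tau').
\label{eq:A}
\end{equation}
This expression contains all orders in $U$, $t$, $K_1$ and $K_3$.

We split $s_{j\sigma}=h_{j\sigma}+d_{j\sigma}$, where $d_{j\sigma}=n^s_{j,-\sigma}s_{j\sigma}$ removes an atom from a doublon and $h_{j\sigma}$ removes a singlon. Their energies are $E_h=0$ and $E_d=U$. The equations of motion are
\begin{align}
i\partial_\tau\tilde s_q&=U\tilde d_q,\nonumber\\
i\partial_\tau\tilde d_q&=U\tilde d_q+t\tilde R_q,\qquad i\partial_\tau\tilde h_q=-t\tilde R_q .
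\label{eq:eom}
\end{align}
Here $tR_q=[d_q,H_{\rm kin}]-\varepsilon_s(q+\theta)d_q$, and $H_{\rm kin}$ is the tunnelling part of $H_s$. The operator $R$ is local, odd in the fermions and independent of $U$, and its coefficients are periodic in time.

Under an integral $\int d\tau'e^{i\Omega\tau'}$, multiplication by $\Omega$ is equivalent to applying $i\partial_\tau$ to the operator, up to boundary terms. Denoting this equivalence by $\doteq$, Eq.~\ref{eq:eom} gives
\begin{equation}
\Omega\,\tilde s\doteq U\tilde d,\qquad\Omega(\Omega-U)\,\tilde s\doteq Ut\,\tilde R .
\label{eq:parts}
\end{equation}

Suppose that $\delta_-<U<\delta_+$. Expand $f=\sum_lf_le^{il\omega\tau}$ and put $\Omega_l=\delta+l\omega$. For $l\ne0$, both $\Omega_l$ and $\Omega_l-U$ are bounded away from zero, so we may divide by them. For the resonant harmonic $f_0=G(\delta)$ we use Newton interpolation,
\begin{equation}
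G(\delta)=G(0)+G[0,U]\,\delta+G[0,U,\delta]\,\delta(\delta-U).
\end{equation}
The square brackets are divided differences, which remain smooth as $U\to0$. With $G_h=G(0)$ and $G_d=G(U)$, Eq.~\ref{eq:parts} yields
\begin{align}
\mathcal A_q={}&\int_0^\tau d\tau'\,e^{i\delta\tau'}\big(G_h\tilde h_q+G_d\tilde d_q\big)\nonumber\\
&+Ut\int_0^\tau d\tau'\,F_0\,e^{i\delta\tau'}\tilde R_q+O(1).
\label{eq:red}
\end{align}
The last term collects the boundary terms, and
\begin{equation}
F_0=G[0,U,\delta]+\sum_{l\ne0}\frac{f_l\,e^{il\omega\tau'}}{\Omega_l(\Omega_l-U)}
\end{equation}
is smooth and periodic.

The whole excitation spectrum thus enters through two numbers, $G_h$ and $G_d$, up to an amplitude of order $Ut$. Moreover, the excited atom leaves at a velocity of order one, whereas signals in the $s$ band travel at a velocity of order $t$ for every $U$. The first line of Eq.~\ref{eq:red} therefore samples the $s$ band almost instantaneously. The Supplemental Material turns this observation into a bound.

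\section{Results: optimal cancelling and residual heating}

We call the $s$ band evolution \emph{regular} if, at each time $\tau'\le\tau$, there is a translation-invariant reference state $\langle\cdot\rangle_{\tau'}$ with two properties.

(R1) It reproduces the true expectation value of any operator $B$ on $t^{-N-1}$ consecutive sites to within $Ct^{4N}\|B\|_\infty$.

(R2) For odd operators $B_1$, $B_2$ on intervals of length at most $2r$ at a distance $r$, it satisfies $|\langle B_1B_2\rangle_{\tau'}|\le Ce^{-r/\xi}\|B_1\|_\infty\|B_2\|_\infty$ with fixed $\xi$.

The true state may serve as its own reference. No thermal equilibrium is required.

For $a,b\in\{h,d\}$, let $\pm q_{ab}$ solve $\delta(q)=(E_a+E_b)/2$ and let $v_{ab}=|\delta'(q_{ab})|$. Define
\begin{align}
W_{ab}(\tau')&=\frac1{v_{ab}}\sum_\sigma\sum_{q=\pm q_{ab}}\langle a^\dagger_{q\sigma}b_{q\sigma}\rangle_{\tau'},\nonumber\\
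\Gamma(\tau')&=\sum_{a,b}G_a^*G_b\,W_{ab}(\tau').
\label{eq:Gamma}
\end{align}
Let $z_a\le1$ be the supremum of $\langle a^\dagger_{q\sigma}a_{q\sigma}\rangle_{\tau'}$ over $q$, $\sigma$ and $\tau'$. The error is expressed through
\begin{align}
w&=|G_h|+|G_d|+|U|,\nonumber\\
A&=|G_h|\sqrt{z_h}+|G_d|\sqrt{z_d}+tw .
\end{align}

\begin{theorem}\label{th:rate}
Assume (A1), (A2), $\delta_-<U<\delta_+$ and a regular evolution. Then
\begin{equation}
\Big|P(\tau)-\int_0^\tau\!\Gamma\,d\tau'\Big|\le C\big(1+\ell^2A\sqrt\tau+\ell^4\,t\,wA\,\tau\big).
\label{eq:main}
\end{equation}
The constant depends on $U$ and on the state only through $\kappa$ and the constants in (R1) and (R2).
\end{theorem}

Near cancellation $G_h$ and $G_d$ are of order $U$, so the natural scale of the rate is $U^2$. The error in the rate is at most of order $t\ell^4U^2$. Equation~\ref{eq:Gamma} therefore resolves the residual heating for $|U|\ll t$, $|U|\sim t$ and $|U|\gg t$ alike.

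To locate the optimum, we set $\varphi=0$ and linearise $G_a=c_a(K_3-K_a)$, where $K_h=K^*(0)$ and $K_d=K^*(U)$. We treat $M_{ab}=c_ac_b\,\mathrm{Re}\,W_{ab}$ as constant over the small interval between $K_h$ and $K_d$. Then $\Gamma$ is a parabola in $K_3$ with leading coefficient $M=M_{hh}+2M_{hd}+M_{dd}$. Its minimum is
\begin{align}
K_3^{\rm opt}&=K_h+x\,(K_d-K_h),\quad x=\frac{M_{dd}+M_{hd}}{M},\nonumber\\
\Gamma_{\min}&=(K_d-K_h)^2\,\frac{M_{hh}M_{dd}-M_{hd}^2}{M}.
\label{eq:opt}
\end{align}
In the limit $U\to0$, Wick's theorem gives $x=n/2$ for a spin-balanced Fermi gas, which is the Hartree shift.

At strong coupling we can verify regularity instead of assuming it. Fix $U$ with $kU/\omega\notin\mathbb Z$ for $1\le k\le6N$. Constants may now depend on $U$. Lemma~\ref{le:nf} constructs a periodic Schrieffer-Wolff unitary $Y(\tau)$, which changes local operators by $O(t)$ and adds the virtual doublon-hole pairs caused by tunnelling. We call $Y^\dagger(0)\rho_0Y(0)$ the \emph{dressed} version of a state $\rho_0$.

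\begin{corollary}\label{co:lever}
Assume (A1), (A2) and $\delta_-<U<\delta_+$. Let $\rho_0$ be the product state that is diagonal in the site occupations, with no spin polarisation, filling $n$ and double occupancy $D$. Starting from its dressed version,
\begin{align}
\frac{P(\tau)}{\tau}={}&\frac{2(n-2D)}{v_{hh}}|G_h|^2+\frac{4D}{v_{dd}}|G_d|^2\nonumber\\
&+O\big(t\ell^4+\ell^2\tau^{-1/2}\big).
\label{eq:lever}
\end{align}
\end{corollary}

If both kinds of site are present, the leading term vanishes only when $G_h=G_d=0$. For $|U|$ small compared with the $p$ band width, the factors $\gamma=2c_a^2/v_{aa}$ of the two resonances coincide at leading order. Equation~\ref{eq:opt} then becomes a lever rule,
\begin{equation}
x=\frac{2D}{n},\qquad\Gamma_{\min}=n\gamma\,x(1-x)\,(K_d-K_h)^2,
\label{eq:simple}
\end{equation}
with $M=n\gamma$ and $K_d-K_h\simeq U\,dK^*/dE$. At half filling and temperature $T\gg t$ one has $x=1/(1+e^{U/2T})$, so that
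\begin{equation}
K_3^{\rm opt}-K_h\propto\frac{U}{1+e^{U/2T}},\quad\Gamma_{\min}\propto\frac{U^2}{\cosh^2(U/4T)}.
\label{eq:thermal}
\end{equation}

The direction of the shift follows from the weak-drive expansion (Supplemental Material)
\begin{equation}
K^*=\frac{K_1^3}{24}\Big[\frac{\Delta'^2}{\omega^2}-\frac{\Delta''}{2\omega}-\frac{2\eta'\Delta'}{\omega\eta}+\frac{\eta''}{\eta}\Big]+O(K_1^5),
\label{eq:weak}
\end{equation}
evaluated at the resonant quasimomentum. With the band parameters of ref.~\cite{chen}, the bracket equals $0.13$, $1.07$ and $1.60$ at $q=2\pi/3$, $\pi/2$ and $\pi/3$. It thus increases with the detuning $\delta(q)$. At $K_1=1.4$ the expansion indicates only this trend, and Eq.~\ref{eq:f} should be used for numerical values.

These formulae share three features with the measurements of ref.~\cite{chen}. First, attraction lowers the optimal amplitude and repulsion raises it by a smaller amount, because repulsion removes doublons. Second, the residual heating initially grows with $|U|$ for both signs. Third, the curvature of the minimum does not depend on $U$ at leading order, in line with the constant width reported there. Equation~\ref{eq:thermal} also predicts that the residual heating peaks near $|U|=4.8T$ and then falls again. The next result establishes this recovery without any assumption on correlations.

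\begin{theorem}\label{th:pure}
Assume (A1) and (A2), fix $U$ with $kU/\omega\notin\mathbb Z$ for $1\le k\le6N$, and start from the dressed version of a translation-invariant state $\rho_0$.

(a) If $\rho_0$ has no doublons, then for $U$ of any size
\begin{equation}
P(\tau)\le C\big[1+(|G_h|^2+t^2)\,\tau\big].
\end{equation}

(b) If $\rho_0$ has no singlons and $\delta_-<U<\delta_+$, the same bound holds with $G_d$ in place of $G_h$.
\end{theorem}

Part (a) covers Mott insulators and doped Mott insulators with arbitrary spin correlations. Part (b) covers arbitrary states of on-site pairs. Choosing $K_3=K_h$ or $K_3=K_d$, respectively, leaves a rate of order $t^2$. By contrast, the single-tone rate in Eq.~\ref{eq:lever} is of order one. The suppression factor therefore tends to zero as $U/t\to\infty$ at fixed $U$.

Finally, we turn to equilibrium states at intermediate coupling. Let $\bar H$ be the period average of $H_s$.

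\begin{proposition}\label{pr:gibbs}
Consider a spin-balanced Gibbs state of $\bar H$ at temperature $T$ and chemical potential $\mu$. The following bounds hold for all $q$, uniformly in $U$ and in the system size.

(a) If $\mu\le U/2$, then
\begin{align}
U^2\langle d_q^\dagger d_q\rangle&\le C(t^2+T^2)\quad(U>0),\nonumber\\
U^2\langle h_q^\dagger h_q\rangle&\le C(t^2+T^2)\quad(U<0).
\end{align}

(b) For $0<n<2$ and $O=G_hh+G_dd$,
\begin{equation}
\langle O_q^\dagger O_q\rangle\ge\frac34\,\frac{(1-\frac n2)|G_h|^2+\frac n2|G_d|^2}{1+e^{2\Lambda/T}},
\end{equation}
where $\Lambda=C(|U|+|\mu|+t)$ and $C$ depends on $n$.
\end{proposition}

For nearest-neighbour tunnelling, $\mu\le U/2$ corresponds to $n\le1$. To apply the proposition to the driven chain, we assume that the correlators in Eq.~\ref{eq:Gamma} are those of such a Gibbs state. This is the usual prethermal description for $|U|\ll\omega$~\cite{abanin}, and we do not prove it here.

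Since $|G_d-G_h|\le C|U|$, part (a) then gives $\Gamma\le C(t^2+T^2)$, at $K_3=K_h$ for $U>0$ and at $K_3=K_d$ for $U<0$. The bound does not grow with $U/t$. Part (b) applies when $U$, $\mu$ and $T$ are of order $t$, where the momenta $q_{ab}$ coincide at leading order. Its numerator is at least $\frac n2(1-\frac n2)|G_d-G_h|^2$. Hence, as long as $dG/dE\ne0$ at the resonance, no choice of $K_3$ and $\varphi$ brings the rate below a positive multiple of $U^2$.

\section{Conclusion}

We have derived the two-tone excitation rate of an infinite, strongly shaken Hubbard chain. It is fixed by two single-particle couplings and by equal-time singlon and doublon correlators. This gives the optimal amplitude and the residual heating in closed form. The leading residual requires both kinds of site to be present, and it disappears in doublon-free and in fully paired states.

The results have three limitations. They are of second order in $\eta$, so they omit drive-induced level shifts and the saturation of the $p$ band. They are asymptotic in $t$, and we have not evaluated the constants. Like the model of ref.~\cite{chen}, they also omit the trap, further bands and interactions between $s$ and $p$ atoms. The comparison with existing data is therefore qualitative. A direct test would be to vary the double occupancy at fixed $U$. According to Eq.~\ref{eq:simple}, the optimal amplitude should move linearly with $D$, and the residual heating should be smallest at both ends of the range.

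\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand\theequation{A\arabic{equation}}

\section*{Supplemental material}

This Supplement contains the proofs and the derivation of Eq.~\ref{eq:weak}. We write $N_D=\sum_jn^s_{j\uparrow}n^s_{j\downarrow}$.

\subsection*{A bound on oscillatory integrals}

We use the fermionic Lieb-Robinson bound~\cite{nsy} in the following form. Consider an even, finite-range, time-dependent Hamiltonian whose terms are $O(t)$, apart from arbitrary on-site terms. A local operator evolved for a time $u$ differs in norm by at most $Ce^{-r+Ct|u|}$ from an operator of the same parity supported within a distance $r$. In particular, the anticommutator of two odd local operators at distance $|j|$ and time difference $u$ is at most $Ce^{-|j|+Ct|u|}$. The constants do not depend on the on-site terms.

Passing from $O_q$ to $\tilde O_q$ convolves two-time correlation functions with the free $s$ band propagator $\Pi(j)$. A contour shift in $q$ gives $|\Pi(j)|\le e^{-2|j|+Ct|u|}$. Bounds of the form $Ce^{-|j|/\xi+Ct|u|}$ with $\xi\ge1$ therefore survive the convolution.

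Let $\zeta(q)\in[0,1]$ be a smooth cutoff. It equals $0$ where $\delta$ is within $\kappa/4$ of $\delta_\pm$, and $1$ where $\delta$ is at least $\kappa/2$ from both. By (A1), $|\delta'|\ge v>0$ on its support.

\begin{lemma}\label{le:osc}
Let $O$ be an odd local operator that changes $N_D$ by at most $5N$, and let $F(q,\tau)$ be smooth and periodic in both arguments. Put $I[F]=\int_0^\tau F\,e^{i\delta\tau'}\tilde O_q(\tau')\,d\tau'$. In any translation-invariant state,
\begin{equation}
\|I[(1-\zeta)F]\|\le C,\qquad\|I[\zeta F]\|\le C\sqrt\tau .
\end{equation}
\end{lemma}

The lemma also covers finite sums of such operators with smooth periodic coefficients, since these can be absorbed into $F$.

\emph{Proof.} Since $N_D$ is a sum of on-site terms, we may decompose $O$ and assume $[O,N_D]=kO$. Then $i\partial_\tau\tilde O=kU\tilde O+t\tilde O'$. Here $O'$ is a finite sum of odd local operators with periodic coefficients, whose values of $k$ differ from that of $O$ by at most one. For each harmonic of $F$ we have $(\Omega_l-kU)\tilde O\doteq t\tilde O'$. By (A2), $|\Omega_l-kU|\ge\kappa/2$ on the support of $1-\zeta$. Division therefore turns $I[(1-\zeta)F]$ into bounded boundary terms plus $t$ times integrals of the same type. After $N$ steps the remainder is at most $Ct^N\tau\le C$.

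For the second bound, use $\langle I^\dagger I\rangle\le\langle\{I^\dagger,I\}\rangle$. With $u=\tau_1-\tau_2$,
\begin{equation}
\|I[\zeta F]\|^2\le\iint d\tau_1d\tau_2\sum_j|J(j)|\,\big|\langle\{\tilde O_j^\dagger(\tau_1),\tilde O_0(\tau_2)\}\rangle\big|,\qquad
J(j)=\int\frac{dq}{2\pi}\,\zeta^2F^*(q,\tau_1)F(q,\tau_2)\,e^{iqj-i\delta u}.
\end{equation}
The kernel is bounded. For $|j|\le v|u|/2$ its phase is non-stationary, and repeated integration by parts in $q$ gives
\begin{equation}
|J(j)|\le C_m(1+|u|)^{-m}\quad\text{for every }m.
\label{eq:nsp}
\end{equation}
For $|j|>v|u|/2$ and small $t$, the anticommutator is at most $Ce^{-|j|/2}$. In both regions the sum over $j$ and the integral over $u$ converge. The remaining time integral gives $C\tau$. $\square$

\subsection*{Proof of Theorem~\ref{th:rate}}

Let $\tilde O=G_h\tilde h+G_d\tilde d$ and $\mathcal B=\int_0^\tau\zeta e^{i\delta\tau'}\tilde O_q\,d\tau'$. Equation~\ref{eq:red} and Lemma~\ref{le:osc} give
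\begin{equation}
\|\mathcal A-\mathcal B\|\le C\big(1+|U|t\sqrt\tau\big).
\label{eq:AB}
\end{equation}
With $\tau_{1,2}=\tau'\pm u/2$, and $J(j,u)$ the kernel above for $F=1$,
\begin{equation}
\|\mathcal B\|^2=\iint d\tau'du\sum_jJ(j,u)\,\Xi(j),\qquad\Xi(j)=\langle\tilde O_j^\dagger(\tau_1)\tilde O_0(\tau_2)\rangle,
\label{eq:B}
\end{equation}
where $|u|\le2\min(\tau',\tau-\tau')$.

\emph{Step 1: reference state.} We express both operators through their evolution from time $\tau'$ and replace the true state at $\tau'$ by the reference state. For $|j|>t^{-N-1}/4$, which greatly exceeds $|u|\max|\delta'|$, the kernel decays faster than any power of $|j|$. These terms are negligible in both states. For smaller $|j|$, the Lieb-Robinson bound confines the operators to $t^{-N-1}$ sites up to exponentially small errors, so (R1) applies. Both $\sum_j|J|$ and $\sum_j|\Pi|$ are at most $C(1+|u|)$. The replacement therefore costs at most $C(1+t^{4N}\tau^4)\le C$.

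\emph{Step 2: neglect of tunnelling during the emission.} Define $\tilde O^0(\tau'+y)=G_h\tilde h(\tau')+G_de^{-iUy}\tilde d(\tau')$. Equation~\ref{eq:eom} gives $\|\tilde O(\tau'+y)-\tilde O^0(\tau'+y)\|\le Ctw|y|$, and by definition $\|\tilde O^0\|\le A$. The correlation function of $\tilde O^0$ is
\begin{equation}
\Xi^0(j)=\sum_{a,b}G_a^*G_b\,e^{iu(E_a+E_b)/2}\langle a_j^\dagger b_0\rangle_{\tau'} .
\end{equation}
The Cauchy-Schwarz inequality and $tw\le A$ give
\begin{equation}
|\Xi(j)-\Xi^0(j)|\le C\,twA\,(1+|u|)^2 .
\label{eq:diff}
\end{equation}
For $|j|>v|u|/2$ we have a second bound. Approximating each evolved operator within a distance $|j|/3$ and using (R2), we find $|\Xi(j)|+|\Xi^0(j)|\le Cw^2e^{-|j|/\xi'}$ with a fixed $\xi'$.

We now sum $|J|\,|\Xi-\Xi^0|$ over $j$ and integrate over $u$ in three regions.
\begin{itemize}
\item For $|j|\le v|u|/2$, Eqs.~\ref{eq:nsp} and \ref{eq:diff} give $CtwA$.
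\item For $v|u|/2<|j|\le3\xi'\ell$, Eq.~\ref{eq:diff} gives $C\ell^4twA$.
\item For $|j|>\max(v|u|/2,\,3\xi'\ell)$, the exponential bound gives $Cw^2t^2\le CtwA$.
\end{itemize}
Replacing $\Xi$ by $\Xi^0$ in Eq.~\ref{eq:B} thus costs at most $C\ell^4twA\tau$.

\emph{Step 3: energy conservation.} Equation~\ref{eq:nsp} and (R2) imply $\sum_j|J\,\Xi^0|\le C(1+|u|)^{-3}$. Extending the $u$ integral to the real line therefore changes Eq.~\ref{eq:B} by at most $C$. The integral then produces $2\pi$ times a Dirac distribution at $\delta(q)=(E_a+E_b)/2$. There $\zeta=1$, because both $0$ and $U$ are at least $\kappa$ from the band edges. Integrating over $q$ and summing over spin, we obtain
\begin{equation}
\sum_\sigma\|\mathcal B_\sigma\|^2=\int_0^\tau\Gamma\,d\tau'+O\big(1+\ell^4twA\tau\big).
\end{equation}
Since $|\Gamma|\le CA^2$ and $tw\le A$, this also shows that $\|\mathcal B\|\le C(1+\ell^2A\sqrt\tau)$. With Eq.~\ref{eq:AB} and $|U|t\le tw\le A$,
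\begin{equation}
\big|\|\mathcal A\|^2-\|\mathcal B\|^2\big|\le\|\mathcal A-\mathcal B\|\big(2\|\mathcal B\|+\|\mathcal A-\mathcal B\|\big)\le C\big(1+\ell^2A\sqrt\tau+\ell^2twA\tau\big).
\end{equation}
The last two equations give Eq.~\ref{eq:main}. $\square$

\subsection*{Dressed states}

\begin{lemma}\label{le:nf}
Let $kU/\omega\notin\mathbb Z$ for $1\le k\le6N$. There is a periodic unitary $Y=\exp(i\sum_{m=1}^{6N}t^mS_m)$, with translation-invariant, number-conserving, finite-range generators $S_m(\tau)$, such that
\begin{equation}
YH_sY^\dagger+i\dot YY^\dagger=UN_D+Z(\tau)+X(\tau).
\end{equation}
The operator $Z$ has finite range and strength $O(t)$, and it commutes with $N_D$ and the particle number. The remainder $X$ is a sum of exponentially decaying terms of strength $O(t^{6N+1})$ per site.
\end{lemma}

\emph{Proof.} We follow refs.~\cite{macdonald,bukov,abanin}. At order $t^m$ the transformed Hamiltonian is $i[S_m,UN_D]-\dot S_m+B_m$, where $B_m$ has finite range and depends only on lower orders. Expand $B_m=\sum_{k,l}B_m^{kl}e^{il\omega\tau}$ with $[N_D,B_m^{kl}]=kB_m^{kl}$. One tunnelling event changes $N_D$ by at most one, so $|k|\le m$ by induction. The choice $S_m^{kl}=-iB_m^{kl}/(kU+l\omega)$ for $k\ne0$ is Hermitian and removes these terms. The terms with $k=0$ form $Z$. For small $t$, the series of nested commutators with a finite-range generator converges in an exponentially weighted local norm, which gives the bound on $X$. $\square$

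\emph{Proof of Corollary~\ref{co:lever}.} The state $\rho_0$ is a function of $N_D$ and the particle number, or a limit of such states. It is therefore invariant under $UN_D+Z(\tau)$. We take $Y^\dagger(\tau')\rho_0Y(\tau')$ as the reference state. By Duhamel's formula and the Lieb-Robinson bound, $X$ changes the expectation value of an operator $B$ on $t^{-N-1}$ sites by at most
\begin{equation}
Ct^{6N+1}\tau\,(t^{-N-1}+\tau)\|B\|_\infty\le Ct^{4N}\|B\|_\infty .
\end{equation}
This is (R1). Property (R2) holds because $\rho_0$ is an even product state and $Y$ spreads operators only with exponential tails. For the same reason, uniformly in $q$,
\begin{equation}
\langle h_q^\dagger h_q\rangle=\tfrac n2-D+O(t),\qquad\langle d_q^\dagger d_q\rangle=D+O(t),\qquad\langle h_q^\dagger d_q\rangle=O(t).
\end{equation}
Inserting these values into Theorem~\ref{th:rate} gives Eq.~\ref{eq:lever}. $\square$

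\emph{Proof of Theorem~\ref{th:pure}.} (a) Insert $\tilde s=\tilde h+\tilde d$ into Eq.~\ref{eq:A}. In the $h$ part, write $f_0=G_h+\delta\,G[0,\delta]$ and use $\Omega_l\tilde h\doteq-t\tilde R$ for all terms except $G_h$. Lemma~\ref{le:osc} then bounds this part by $C[1+(|G_h|+t)\sqrt\tau]$.

In the $d$ part, introduce $d'=Y^\dagger dY$. Expanding $Y$ gives
\begin{equation}
d=d'+\sum_{m=1}^Nt^mQ_m+O(t^{N+1})
\end{equation}
in operator norm. Each $Q_m$ is odd and local, has periodic coefficients and changes $N_D$ by at most $m+1$. By Lemma~\ref{le:osc}, these terms contribute at most $C(1+t\sqrt\tau)$. The remainder contributes at most $Ct^{N+1}\tau\le C$.

The quantity $\|d'\|^2$ is the double occupancy in the transformed frame. It starts at zero and changes only through $X$, so $\|d'\|^2\le Ct^{6N+1}\tau$. The term $d'$ therefore contributes at most $Ct^{3N}\tau^{3/2}\le C$. Squaring the sum of all contributions proves (a).

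(b) Exchange the roles of $h$ and $d$. In the $d$ part, use $f_0=G_d+(\delta-U)G[U,\delta]$ and $(\Omega_l-U)\tilde d\doteq t\tilde R$. In the $h$ part, $\|Y^\dagger hY\|^2$ is bounded by the singlon density in the transformed frame, which also changes only through $X$. $\square$

\subsection*{Proof of Proposition~\ref{pr:gibbs}}

Work on a finite ring with normalised Fourier modes. Let $|i\rangle$ be the eigenstates of $\bar H$, with energies $\mathcal E_i$ and Gibbs weights $\pi_i$. For an operator $O$ that removes one atom, let $\nu$ be the measure with mass $(\pi_i+\pi_{i'})|\langle i'|O|i\rangle|^2$ at each energy $E=\mathcal E_i-\mathcal E_{i'}$. Then
\begin{equation}
\langle O^\dagger O\rangle=\int\frac{\nu(dE)}{1+e^{(E-\mu)/T}},\qquad
\int\nu(dE)=\langle\{O,O^\dagger\}\rangle,\qquad
\int(E-E_0)^2\nu(dE)=\langle\{O',O'^\dagger\}\rangle,
\end{equation}
where $O'=[O,\bar H]-E_0O$.

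(a) For $(O,E_0)=(d_q,U)$ or $(h_q,0)$, the total mass is at most one. The operator $O'$ is $t$ times the Fourier transform of an odd local operator that does not depend on $U$. Distant translates of this operator anticommute, so the second moment is at most $Ct^2$. By Chebyshev's inequality, the mass farther than $|U|/4$ from $E_0$ is at most $Ct^2/U^2$. On the remaining interval $E-\mu\ge|U|/4$, for $d_q$ if $U>0$ and for $h_q$ if $U<0$. Hence $\langle O^\dagger O\rangle\le Ct^2/U^2+e^{-|U|/4T}$. The claim follows from $U^2e^{-|U|/4T}\le(8T/e)^2$.

(b) On one site $\{h,h^\dagger\}=1-n^s_{-\sigma}$, $\{d,d^\dagger\}=n^s_{-\sigma}$ and $\{h,d^\dagger\}=0$. The total mass for $O=G_hh_q+G_dd_q$ is therefore $\nu_0=(1-\frac n2)|G_h|^2+\frac n2|G_d|^2$. The second moment about $\mu$ is at most $C(|U|+|\mu|+t)^2(|G_h|^2+|G_d|^2)\le\Lambda^2\nu_0$. At least three quarters of the mass thus lies within $2\Lambda$ of $\mu$, where the Fermi factor is at least $1/(1+e^{2\Lambda/T})$. $\square$

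\subsection*{Weak-drive expansion}

Set $\varphi=0$ and $y=\omega\tau$, and count $K_3$ as order $K_1^3$. Through second order in $K_1$,
\begin{equation}
\chi=-\frac{\Delta'K_1}{\omega}\cos y-\frac{\Delta''K_1^2}{8\omega}\sin2y,\qquad
\eta(q+\theta)=\eta+\eta'K_1\sin y+\frac{\eta''K_1^2}{4}(1-\cos2y).
\end{equation}
The fundamental tone in $\dot\theta$ selects the coefficients of $e^{-2iy}$ and $e^{-4iy}$ in $\eta(q+\theta)e^{i\chi}$, and the latter is $O(K_1^4)$. The third harmonic selects the constant term at this order. Equation~\ref{eq:f} becomes
\begin{equation}
\frac g\omega=\frac32K_3\eta+\frac{K_1^3}{2}\Big(-\frac{\eta\Delta'^2}{8\omega^2}+\frac{\eta\Delta''}{16\omega}+\frac{\eta'\Delta'}{4\omega}-\frac{\eta''}{8}\Big)+O(K_1^5).
\end{equation}
Setting $g=0$ gives Eq.~\ref{eq:weak}. The values quoted in the main text use the parameters tabulated in ref.~\cite{chen}:
\begin{equation}
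\Delta/2\pi=(16210.4+3836.2\cos q+539.4\cos2q)\ \text{Hz},\qquad\eta=0.1641-0.0628\cos q+0.0066\cos2q .
\end{equation}

\end{document}
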